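\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\ecl}{\mathsf{ecl}}

\title{Real-Valued Ackermann Codes of Hypersets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the encoding of hereditarily finite hypersets by real numbers through
the equation $R(h)=\sum_{g\in h}b^{-R(g)}$. Policriti conjectured in 2013 that
for $b=2$ this equation defines an injection. We disprove the conjecture: every
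non-empty hyperset shares its code with infinitely many others. Injectivity also
fails for all rational bases and for a dense set of transcendental ones, and
there is no base for which the equation determines $R$. Our main positive result
is that, for all bases outside a countable set, every solution $R$ is injective.
Assuming Schanuel's conjecture, the same holds for $b=e$, and base $2$ is
injective on the well-founded sets. As an application, we show that the
percolation curve of a connected stochastic block model determines the model up
to fractional isomorphism.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{hereditarily finite hyperset}~\cite{Acz}, or hyperset for short, is a set
defined by finitely many, possibly circular, equations such as $\Omega=\{\Omega\}$.
Equivalently, it is a vertex of a finite directed graph, taken up to bisimilarity.
There are foundational as well as algorithmic reasons for wanting to represent
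hypersets by numbers.

For well-founded sets, the classical representation is Ackermann's bijection
$N(h)=\sum_{g\in h}2^{N(g)}$ onto the natural numbers~\cite{Ack}, which interprets
finite set theory in arithmetic. It does not extend to hypersets, as $x=2^x$ has
no real solution. Policriti~\cite{Pol} proposed to change the sign of the
exponent, that is, to require
\begin{equation}\label{eq:code}
R(h)=\sum_{g\in h}b^{-R(g)}
\end{equation}
with $b=2$. A finite graph then gives rise to a system of fixed-point equations
over the reals. If $R$ is injective, two hypersets are equal exactly when two real
numbers are. Injectivity on all hypersets was conjectured in~\cite{Pol}, and is
recorded as an open problem in~\cite{CP18}; see also~\cite{DOPT,OPT}. This is our
first question:
\begin{description}
\item[1] For $b=2$, does equation~\eqref{eq:code} define an injective map from
the hypersets to the reals?
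\end{description}
Boscaratto, Omodeo and Policriti~\cite{BOP} subsequently turned the base into a
parameter. They surmised that injectivity holds when the base is transcendental
and lies in a suitable interval. This raises a second question:
\begin{description}
\item[2] Is there any base $b>1$ for which~\eqref{eq:code} yields an injective
map, and is it enough for $b$ to be transcendental?
\end{description}

We settle both questions unconditionally. The answer to the first is negative on
two counts. Equation~\eqref{eq:code} has continuum many solutions $R$, whatever
the base. Moreover, for $b=2$ each of these takes every one of its non-zero
values infinitely often. As for the second question, transcendence is not enough
in any interval of bases, yet all but countably many bases make \emph{every}
solution injective.

Two special cases are obtained only under Schanuel's conjecture: injectivity for
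the particular base $e$, and injectivity for base $2$ when restricted to
well-founded sets. We do not have unconditional proofs of these.

The difficulty in the positive results is that a system may have several
solutions, and that iteration need not converge to any of them. One can therefore
neither argue by induction on membership, nor follow a single solution as the base
varies. We count transcendence degrees instead. The equations express all codes
in terms of their exponentials, which bounds the transcendence degree from above.
A Schanuel-type inequality gives a matching bound from below. This forces the
distinct terms $b^{-R(g)}$ to be linearly independent, and it follows that
equality of codes is a bisimulation.

\paragraph*{Related Work}
D'Agostino, Omodeo, Policriti and Tomescu~\cite{DOPT} give encodings of hypersets
that extend Ackermann's bijection by other means. Cantone and
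Policriti~\cite{CP18} treat some initial cases of the injectivity problem for
base $2$. They also state that every hyperset has a unique code, obtained as the
limit of an iteration. Example~\ref{ex:two} below, which has two solutions in
integers, shows that this statement is incorrect. Multisets are considered
in~\cite{CP21,BOP}. There, two copies of an element with code $t+1$ weigh as much
as one element with code $t$. We borrow this identity for
Theorem~\ref{th:integer}; the new point is that circularity supplies the copies
without any use of multiplicities.

Our transcendence tool is Kirby's inequality~\cite{Kir}, which rests on the
theorem of Ax~\cite{Ax}. Bays, Kirby and Wilkie~\cite{BKW} use the same notion of
genericity to prove a Schanuel property for power functions. That Schanuel's
conjecture excludes accidental identities between finite exponential terms goes
back to Macintyre~\cite{Mac}, and Kojelis and Lutz~\cite{KL} recently used the
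conjecture to match colour refinement with graph neural networks. Our arguments
are in the same spirit, but concern arbitrary solutions of circular systems.

\paragraph*{Outline}
Section~\ref{sec:prelim} fixes the setting and states the transcendence results
that we use. Non-uniqueness is proved in Section~\ref{sec:unique}, and
non-injectivity in Section~\ref{sec:collisions}. Section~\ref{sec:generic}
contains the injectivity theorem, and Section~\ref{sec:schanuel} its conditional
counterparts. Section~\ref{sec:application} applies the method to random graphs,
and Section~\ref{sec:closing} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypersets}

\begin{definition}
A \emph{system} is a finite directed graph $\langle V,\to\rangle$, in which loops
are allowed. A symmetric relation $B$ on $V$ is a \emph{bisimulation} if, whenever
$u\mathrel{B}v$ and $u\to u'$, there is a $v'$ with $v\to v'$ and
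$u'\mathrel{B}v'$. Vertices are \emph{bisimilar} if some bisimulation relates
them. Vertices of different systems are compared in the disjoint union.
\end{definition}

The set $\Hyp$ of \emph{hypersets} consists of the bisimilarity classes of
vertices of systems. The members of the class of $v$ are the classes of the
successors of $v$. The set $\Hyp$ is countable, and each finite subset of $\Hyp$
is the set of members of exactly one hyperset, with which we identify it. The
hypersets that come from acyclic systems form the set $\HF$ of ordinary
hereditarily finite sets.

A subset of $\Hyp$ is \emph{transitive} if it contains all members of its
elements. A system is \emph{normal} if no two distinct vertices are bisimilar.
Normal systems are the same as finite transitive subsets of $\Hyp$, with
$h\to g$ iff $g\in h$.

We verify normality as follows. Call $X\subseteq V$ \emph{saturated} if it is a
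union of bisimilarity classes, and let
\[
\pre(X)=\{v\in V\mid v\to u\text{ for some }u\in X\}.
\]
The saturated sets are closed under Boolean operations and under $\pre$, and a
system is normal iff all its singletons are saturated.

\subsection{Encodings}

Throughout, $b>1$ is a real number.

\begin{definition}
A \emph{$b$-solution} of a system $\langle V,\to\rangle$ is a vector
$x\in\Real^V$ with $x_v=\sum_{v\to u}b^{-x_u}$ for all $v\in V$. A
\emph{$b$-encoding} is a function $R\colon\Hyp\to\Real$ that
satisfies~\eqref{eq:code} for all $h\in\Hyp$. We call $R(h)$ the \emph{code} of
$h$, and $b^{-R(h)}$ its \emph{weight}.
\end{definition}

Codes are non-negative, so weights lie in $(0,1]$. A $b$-encoding restricts to a
$b$-solution of every normal system. By induction on rank, all $b$-encodings agree
on $\HF$. The next lemma, applied to the empty set, shows that encodings exist.

\begin{lemma}\label{lem:extend}
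Let $T\subseteq\Hyp$ be transitive. Every function $T\to\Real$ that
satisfies~\eqref{eq:code} on $T$ extends to a $b$-encoding.
\end{lemma}
\begin{proof}
Let $h\notin T$. The least transitive set containing $T$ and $h$ has only a finite
set $N$ of new elements. Keep the values on $T$ fixed. The right-hand sides of the
equations for $N$ then define a continuous map from $\prod_{g\in N}[0,|g|]$ to
itself, which has a fixed point by Brouwer's theorem. Repeat this step along an
enumeration of $\Hyp$.
\end{proof}

\subsection{Transcendence}

\begin{definition}
Let $B\subseteq\Real$. A real number is \emph{exponentially algebraic} over $B$ if
it is a coordinate of a common real zero, with non-singular Jacobian matrix, of
$n$ functions
\[
P_i(X_1,\dots,X_n,e^{X_1},\dots,e^{X_n})\qquad(1\le i\le n),
\]
where the $P_i$ are polynomials over $\Rat(B)$. We write $\ecl(B)$ for the set of
these numbers. A real outside $\ecl(\emptyset)$ is \emph{exponentially
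transcendental}.
\end{definition}

The set $\ecl(B)$ is a field that contains $B$ and is closed under $\exp$, and
$\ecl(\ecl(B))=\ecl(B)$, see~\cite{Kir}. It is countable when $B$ is, because
non-singular zeros are isolated. The following is a special case
of~\cite[Theorem~1.2]{Kir}.

\begin{theorem}[Kirby]\label{th:kirby}
Let $C=\ecl(B)$ and $m\ge1$. If $y_1,\dots,y_m\in\Real$ are $\Rat$-linearly
independent modulo $C$, then $C(y_1,\dots,y_m,e^{y_1},\dots,e^{y_m})$ has
transcendence degree at least $m+1$ over $C$.
\end{theorem}

We also use the Gelfond--Schneider theorem, see~\cite{Bak}: if $a\neq1$ is a
positive algebraic number and $c$ is a real algebraic irrational, then $a^c$ is
transcendental.

Only Section~\ref{sec:schanuel} uses \emph{Schanuel's conjecture}. For real
numbers, it asserts that if $y_1,\dots,y_m$ are $\Rat$-linearly independent, then
$\Rat(y_1,\dots,y_m,e^{y_1},\dots,e^{y_m})$ has transcendence degree at least $m$.

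\section{Non-Uniqueness of Solutions}\label{sec:unique}

The equations $x=4\cdot2^{-y}$ and $y=4\cdot2^{-x}$ are solved by both $(1,2)$
and $(2,1)$. They describe a complete bipartite graph, all vertices of which are
bisimilar. The following example realises the same two solutions in a normal
system.

\begin{example}\label{ex:two}
Let $P=\{p_1,\dots,p_4\}$, $M=\{m_1,m_2\}$, $Q=\{q_1,\dots,q_4\}$ and
$N=\{n_1,n_2\}$. Consider the system on these twelve vertices and a vertex
$\emptyset$ without successors, in which the successor sets are as follows:
\[
\begin{array}{l@{\qquad}l}
p_i=(Q\cup N)\setminus\{q_i\}\quad(1\le i\le4), & q_1=P,\\
m_1=Q\cup\{\emptyset\}, & q_i=(P\cup M)\setminus\{p_{i-1}\}\quad(2\le i\le4),\\
m_2=p_1\cup\{\emptyset\}, & n_i=q_i\cup\{\emptyset\}\quad(1\le i\le2).
\end{array}
\]
The sets $\{\emptyset\}$, $M\cup N=\pre(\{\emptyset\})$ and $P\cup Q$ are
saturated. Hence so are
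\[
\{q_1\}=(P\cup Q)\setminus\pre(M\cup N),\qquad
\{p_2,p_3,p_4\}=(P\cup Q)\cap\pre(\{q_1\}),
\]
and therefore $Q=(P\cup Q)\cap\pre(\{p_2,p_3,p_4\})$ and $P$. The identities
$\{p_i\}=P\setminus\pre(\{q_i\})$ and $\{q_{i+1}\}=Q\setminus\pre(\{p_i\})$ now
show that all singletons in $P\cup Q$ are saturated. The vertices of $M\cup N$
have pairwise different sets of successors in $P\cup Q$. So the system is normal.

Give the vertices of $P,M,Q,N$ the values $1,2,2,3$, respectively. This is a
$2$-solution, since
\[
3\cdot2^{-2}+2\cdot2^{-3}=4\cdot2^{-2}=1,\qquad
3\cdot2^{-1}+2\cdot2^{-2}=4\cdot2^{-1}=2.
\]
By the same identities, the values $2,3,1,2$ form a $2$-solution as well.
\end{example}

A change of base does not remove this phenomenon.

\begin{theorem}\label{th:many}
For every $b>1$ there are $2^{\aleph_0}$ different $b$-encodings.
\end{theorem}
\begin{proof}
For $n\ge3$, let $G_n$ have the vertices $0,1,\dots,2n$. Its edges are $1\to0$,
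and $i\to j$ for all positive $i,j$ of opposite parity with $j\neq i-1$. Let $O$
and $E$ be the sets of odd and of positive even vertices.

The sets $\{0\}$, $\{1\}=\pre(\{0\})$, $E\setminus\{2\}=\pre(\{1\})$ and
$O=\pre(E\setminus\{2\})$ are saturated, and hence so is $E$. Each $i\ge2$ is the
only positive vertex of its parity outside $\pre(\{i-1\})$. By induction, $G_n$ is
normal.

Put $c=(n-1)b^{-2}$, and take $n$ so large that $c>2$ and $nb^{-c}\le1$. For
$(X,Y)=(O,E)$ and for $(X,Y)=(E,O)$, consider the box given by
\[
x_0=0,\qquad 0\le x_i\le2\quad(i\in X),\qquad c\le x_i\le n+1\quad(i\in Y).
\]
The right-hand sides of the equations map this box to itself. Indeed, a vertex of
$Y$ has at least $n-1$ successors in $X$ and at most $n+1$ in total, so its
right-hand side lies in $[c,n+1]$. The right-hand side for a vertex of $X$ is at
most $1+nb^{-c}\le2$. By Brouwer's theorem each of the two boxes contains a
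$b$-solution, and the boxes are disjoint.

The positive vertices of $G_n$ lie on the cycle $1\to2\to\dots\to2n\to1$, so each
of them reaches exactly $2n+1$ hypersets. As subsets of $\Hyp$, the systems $G_n$
therefore have only $\emptyset$ in common. We may choose one of the two solutions
independently for each large $n$, and extend by Lemma~\ref{lem:extend}.
\end{proof}

In view of this theorem, we prove each of the results on encodings below for
\emph{all} $b$-encodings. None of them depends on how a solution is selected.

\section{Distinct Hypersets with Equal Codes}\label{sec:collisions}

A single circular equation refutes the conjecture for base $2$.

\begin{example}\label{ex:collision}
Let $y=\{\{\emptyset\},y\}$. Since $\emptyset\notin y$, we have
$y\neq\{\emptyset\}$, so $y$ has two members. Every $2$-encoding satisfies
$R(\{\emptyset\})=1$, and therefore $R(y)-2^{-R(y)}=\frac12$. The function
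$t-2^{-t}$ is strictly increasing, so $R(y)=1=R(\{\emptyset\})$.
\end{example}

In fact, such collisions occur at every hyperset except $\emptyset$.

\begin{theorem}\label{th:integer}
Let $b\ge2$ be an integer and $R$ a $b$-encoding. For every non-empty $h\in\Hyp$,
there are infinitely many $h'\in\Hyp$ with $R(h')=R(h)$.
\end{theorem}
\begin{proof}
Consider the system on $\emptyset,y_0,\dots,y_b$ given by
\[
y_0=\{\emptyset\},\qquad
y_i=\{y_0,\dots,y_b\}\setminus\{y_{i-1}\}\quad(1\le i\le b).
\]
It is normal, because $\{y_0\}=\pre(\{\emptyset\})$ and
$\{y_i\}=\{y_1,\dots,y_b\}\setminus\pre(\{y_{i-1}\})$.

Define $\varphi_0(s)=1$ and $\varphi_i(s)=s-b^{-\varphi_{i-1}(s)}$. These
functions are non-decreasing. For $s=\sum_{j=0}^b b^{-R(y_j)}$ we have
$R(y_i)=\varphi_i(s)$, so $s$ is a zero of the strictly increasing function
$s\mapsto s-\sum_{j=0}^b b^{-\varphi_j(s)}$. At $1+1/b$ all $\varphi_i$ equal $1$,
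and this function vanishes. Hence $R(y_i)=1$ for all $i$.

Thus $Y=R^{-1}(1)$ has at least $b+1$ elements. Every $b$-element subset of $Y$
has code $1$ and differs from $\{\emptyset\}$. If $Y$ had a finite size $N$, we
would get $N\ge\binom{N}{b}+1\ge N+1$. So $Y$ is infinite.

Now pick $g\in h$. For each $b$-element subset $T$ of $Y\setminus g$, the hyperset
$g\cup T$ has code $R(g)+1$. Infinitely many of these hypersets are not members
of $h$. Any set $Z$ of $b$ of them has total weight $b^{-R(g)}$, so
$h'=(h\setminus\{g\})\cup Z$ has the same code as $h$. Different sets $Z$ give
different $h'$.
\end{proof}

For other bases we use a fixed set $k$ as a marker. Adding $k$ to a hyperset
multiplies its weight by a constant. If that constant is rational, several marked
members can replace several unmarked ones.

\begin{theorem}\label{th:rational}
Let $R$ be a $b$-encoding, and let $k\in\HF$ have weight $w$. If $b^w$ is
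rational, then $R$ takes some value infinitely often.
\end{theorem}
\begin{proof}
Write $b^w=p/q$ with integers $p>q\ge1$, and let $n\ge p+q+3$. Let $K$ be the
least transitive set containing $k$. Add to it vertices $S=\{s_1,\dots,s_n\}$ and
$T=\{t_1,\dots,t_p\}$, with successor sets
\begin{align*}
s_1&=(S\setminus\{s_1,\dots,s_{q+1}\})\cup T,\\
s_i&=S\setminus\{s_{i-1}\}&&(2\le i\le n),\\
t_i&=s_i\cup\{k\}&&(1\le i\le p).
\end{align*}
An infinite path starts at each new vertex and at no vertex of $K$, so $K$ and its
singletons are saturated. Hence so are $T=\pre(\{k\})\setminus K$, the set $S$,
the singleton $\{s_1\}=S\cap\pre(T)$ and, inductively,
$\{s_i\}=(S\setminus\{s_1\})\setminus\pre(\{s_{i-1}\})$. The $t_i$ have pairwise
different sets of successors in $S$. So the system is normal.

Put $x_i=R(s_i)$, $z_i=b^{-x_i}$ and $\sigma=\sum_{i=1}^n z_i$. Since
$R(t_i)=x_i+w$, the weight of $t_i$ is $(q/p)z_i$. Therefore
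\[
x_1=\sigma-\sum_{j=1}^{q+1}z_j+\frac qp\sum_{j=1}^{p}z_j,\qquad
x_i=\sigma-z_{i-1}\quad(i\ge2).
\]
Let $z^-$ and $z^+$ be the least and greatest of the $z_i$, and let $D=z^+-z^-$.
All numbers $x_i-\sigma$ lie in $[-z^+-qD,\,-z^-+qD]$, an interval of length
$(2q+1)D$. By the mean value theorem,
\begin{equation}\label{eq:contract}
D\le(\ln b)\,z^+\,(2q+1)\,D.
\end{equation}
Moreover $|x_i-\sigma|\le q+1$, which gives
\[
\sigma b^{\sigma}\ge nb^{-q-1}\qquad\text{and}\qquad z^+\le b^{q+1-\sigma}.
\]
As $n$ grows, the first inequality forces $\sigma\to\infty$, and the second then
forces $z^+\to0$. Fix $n$ with $(\ln b)z^+(2q+1)<1$. By~\eqref{eq:contract} we have
$D=0$, so all $x_i$ have the same value $r$, and $r=(n-1)b^{-r}$.

The set $Y=R^{-1}(r)$ has at least $n$ elements, and each of its $(n-1)$-element
subsets is again an element of $Y$. So is $s_1$, which has more than $n-1$
members. If $Y$ had a finite size $N$, we would get
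$N\ge\binom{N}{n-1}+1\ge N+1$.
\end{proof}

\begin{corollary}\label{cor:dense}
No $b$-encoding is injective if $b$ is rational. The same holds for a set of
transcendental bases that is dense in $(1,\infty)$.
\end{corollary}
\begin{proof}
For rational $b$, apply Theorem~\ref{th:rational} with $k=\emptyset$. With
$k=\{\emptyset\}$, the theorem applies whenever $b^{1/b}$ is rational. Such bases
are dense, because $b^{1/b}$ is continuous and is not constant on any interval.

By the Gelfond--Schneider theorem, such a base is not an algebraic irrational.
Suppose that it is rational, say $b=u/v$ in lowest terms with $u>v\ge1$. As
$(u/v)^{v/u}$ is rational, $u^v$ is a $u$-th power. Since $u$ and $v$ are coprime,
so is $u$. This is impossible, because $2\le u<2^u$.
\end{proof}

For some bases, collisions occur even among well-founded sets.

\begin{proposition}\label{prop:wf}
The bases for which the encodings are not injective on $\HF$ are dense in
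$(1,\infty)$.
\end{proposition}
\begin{proof}
Let $1<b_1<n/m<b_2$ with positive integers $m,n$. The code of a set in $\HF$ is a
continuous function of $b\in[b_1,b_2]$. Let $g_j\in\HF$ consist of $j\ge1$
distinct singletons. A singleton has code at most $1$, so $R(g_j)\ge j/b_2$.
Hence $R(\{g_j\})\to0$ and $R(\{g_j,\emptyset\})\to1$ as $j\to\infty$. The sets
\[
h_j=\{\{g_i\}\mid j\le i<j+m\},\qquad
h_j'=\{\{g_i,\emptyset\}\mid j\le i<j+n\}
\]
are distinct, and $R(h_j)-R(h_j')\to m-n/b$. For large $j$ this difference is
negative at $b_1$ and positive at $b_2$, so it vanishes in between.
\end{proof}

\section{Equal Solutions Imply Bisimilarity}\label{sec:generic}

We now show that, although the bad bases are dense, there are only countably many
of them. The central step is an independence result. We state it for arbitrary
affine right-hand sides, as needed in Section~\ref{sec:application}.

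\begin{lemma}\label{lem:independent}
Let $C=\ecl(B)$ and $\lambda\in\Real\setminus C$. Let $V$ be finite, and let
$x\in\Real^V$ satisfy
\[
x_v=c_v+\sum_{u\in V}a_{vu}z_u\quad(v\in V),\qquad\text{where }z_u=e^{-\lambda x_u}
\]
and all $c_v,a_{vu}$ lie in $C$. Then the distinct numbers among $1$ and the $z_v$
are linearly independent over $C$.
\end{lemma}
\begin{proof}
By adding an equation $x_0=0$, we may assume that $1$ is one of the $z_v$.

Suppose first that $\lambda x_v\in C$ for all $v$. Then all $z_v$, and hence all
$x_v$, lie in $C$. As $\lambda\notin C$, all $x_v$ are $0$, and the claim is
trivial.

Otherwise, choose among the numbers $-\lambda x_v$ a maximal family
$y_1,\dots,y_m$ that is $\Rat$-linearly independent modulo $C$. Then $m\ge1$. Put
$\zeta_i=e^{y_i}$. For each $v$ there are $\gamma_v\in C$ and $q_v\in\Rat^m$ with
$-\lambda x_v=\gamma_v+\sum_i q_{vi}y_i$, and so
\begin{equation}\label{eq:monomial}
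z_v=e^{\gamma_v}\,\zeta_1^{q_{v1}}\cdots\zeta_m^{q_{vm}},
\qquad e^{\gamma_v}\in C\setminus\{0\}.
\end{equation}
Let $L$ be the field of reals that are algebraic over $C(\zeta_1,\dots,\zeta_m)$.
By~\eqref{eq:monomial}, all $z_v$ lie in $L$. By the equations, so do all $x_v$.
Hence $L(\lambda)$ contains all $y_i$ and $e^{y_i}$, and by
Theorem~\ref{th:kirby} it has transcendence degree at least $m+1$ over $C$. As
$L(\lambda)$ is algebraic over $C(\lambda,\zeta_1,\dots,\zeta_m)$, the numbers
$\lambda,\zeta_1,\dots,\zeta_m$ are algebraically independent over $C$. In
particular, $\lambda\notin L$.

If $q_u=q_v$, then $\lambda(x_u-x_v)\in C$. Since $x_u-x_v\in L$ and
$\lambda\notin L$, this forces $x_u=x_v$. Thus distinct numbers $z_v$ have
distinct exponent vectors $q_v$.

Let $d$ be a common denominator of the $q_{vi}$. The numbers $\zeta_i^{1/d}$ are
algebraically independent over $C$. By~\eqref{eq:monomial}, the distinct $z_v$ are
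non-zero $C$-multiples of distinct Laurent monomials in these numbers. They are
therefore linearly independent over $C$.
\end{proof}

\begin{theorem}\label{th:bisim}
Let $b>1$ be exponentially transcendental, and let $x$ be any $b$-solution of any
system. If $x_u=x_v$, then $u$ and $v$ are bisimilar.
\end{theorem}
\begin{proof}
The field $C=\ecl(\emptyset)$ is closed under $\exp$, so $\lambda=\ln b$ is not in
$C$. Let $n_v(r)$ be the number of successors of $v$ that have value $r$. Then
$x_v=\sum_r n_v(r)\,b^{-r}$, where $r$ ranges over the distinct values of $x$. By
Lemma~\ref{lem:independent}, $x_u=x_v$ implies $n_u(r)=n_v(r)$ for all $r$. Hence
$\{(u,v)\mid x_u=x_v\}$ is a bisimulation.
\end{proof}

The theorem does not require the system to be normal. This allows us to compare
codes that come from different encodings.

\begin{corollary}\label{cor:injective}
Let $b>1$ be exponentially transcendental, and let $R$ and $R'$ be $b$-encodings.
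If $R(h)=R'(h')$, then $h=h'$. In particular, for all but countably many $b>1$,
every $b$-encoding is injective.
\end{corollary}
\begin{proof}
Take normal systems containing $h$ and $h'$, respectively. Using $R$ on the first
and $R'$ on the second gives a $b$-solution of their disjoint union. Apply
Theorem~\ref{th:bisim}.
\end{proof}

The base can be chosen computable. Jones and Servi~\cite{JS} construct a
computable real that is not definable without parameters in the real exponential
field. Every element of $\ecl(\emptyset)$ is so definable, since a rational box
isolates a non-singular zero. Adding a suitable integer to their number gives a
computable, exponentially transcendental $b>1$.

One may also ask for an injection that involves no choice among solutions. The
iteration of~\cite{CP18} provides one, even though it need not converge. Put
\[
R_0(h)=0,\qquad R_{j+1}(h)=\sum_{g\in h}b^{-R_j(g)}.
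\]
Each step reverses the pointwise order, we have $R_0\le R_2$, and
$0\le R_j(h)\le|h|$. So the even iterates increase to a limit $R^-$, and the odd
iterates decrease to a limit $R^+$. On $\HF$ the iteration is eventually constant,
and both limits agree with all $b$-encodings.

\begin{corollary}\label{cor:canonical}
If $b>1$ is exponentially transcendental, then $R^-$ and $R^+$ are injective on
$\Hyp$.
\end{corollary}
\begin{proof}
Let $T\subseteq\Hyp$ be finite and transitive. Consider the system on
$T\times\{-,+\}$ with edges $(h,-)\to(g,+)$ and $(h,+)\to(g,-)$ for $g\in h$. Both
$(h,-)$ and $(h,+)$ are bisimilar to $h$. By continuity,
$(h,\pm)\mapsto R^{\pm}(h)$ is a $b$-solution. Apply Theorem~\ref{th:bisim}.
\end{proof}

\section{Particular Bases under Schanuel's Conjecture}\label{sec:schanuel}

Neither $e$ nor $2$ is exponentially transcendental. For these bases, Schanuel's
conjecture can take the place of Theorem~\ref{th:kirby}.

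\begin{lemma}\label{lem:schanuel}
Assume Schanuel's conjecture. Let $x$ be a $b$-solution of a system, and put
$z_v=b^{-x_v}$.
\begin{enumerate}
\item If $\ln b$ is algebraic, then the distinct $z_v$ are linearly independent
over $\Rat$.
\item If $b$ is algebraic and $\sum_v a_vz_v=0$ with rational $a_v$, then for each
$r\in\Real$ the terms with $x_v\in r+\Rat$ sum to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\lambda=\ln b$. Among the $x_v$, choose a maximal family $t_1,\dots,t_m$ that
is $\Rat$-linearly independent in case~1, and $\Rat$-linearly independent modulo
$\Rat$ in case~2. Put $\zeta_i=b^{-t_i}$. Then
\[
z_v=\alpha_v\,\zeta_1^{q_{v1}}\cdots\zeta_m^{q_{vm}},
\]
where $q_v\in\Rat^m$ is the coordinate vector of $x_v$ with respect to the $t_i$,
and $\alpha_v\neq0$ is algebraic. We have $q_u=q_v$ iff $x_u=x_v$ in case~1, and
iff $x_u-x_v\in\Rat$ in case~2. As in Lemma~\ref{lem:independent}, it suffices to
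show that the $\zeta_i$ are algebraically independent.

All $z_v$, and hence all $x_v$, lie in the field $L$ of reals algebraic over
$\Rat(\zeta_1,\dots,\zeta_m)$. In case~1, the field $L$ contains the $m$ linearly
independent numbers $-\lambda t_i$ and their exponentials. In case~2, the field
$L(\lambda)$ contains the $m+1$ linearly independent numbers
$\lambda,-\lambda t_1,\dots,-\lambda t_m$ and their exponentials. In both cases,
Schanuel's conjecture implies that $L$ has transcendence degree at least $m$.
\end{proof}

\begin{theorem}\label{th:schanuel}
Assume Schanuel's conjecture.
\begin{enumerate}
\item If $\ln b$ is algebraic, for instance if $b=e$, then every $b$-encoding is
injective on $\Hyp$.
\item If $b\ge2$ is an integer, then every $b$-encoding is injective on $\HF$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first statement, repeat the proof of Theorem~\ref{th:bisim} using
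Lemma~\ref{lem:schanuel}(1).

For the second, let $I=\{\emptyset,\{\emptyset\}\}$ and $\theta=b^{-1/b}$. The
number $b^{1/b}$ is an algebraic integer strictly between $1$ and $2$, so $\theta$
is irrational. Note also that for $\epsilon,\epsilon'\in\{-1,0,1\}$, the number
$\epsilon+\epsilon'/b$ vanishes only if $\epsilon=\epsilon'=0$. We claim that for
$h,h'\in\HF$,
\begin{equation}\label{eq:claim}
R(h)-R(h')\in\Rat\quad\text{implies}\quad h\mathbin{\triangle}h'\subseteq I.
\end{equation}
The members of $I$ have weights $1$ and $1/b$, so the claim implies injectivity.

We prove~\eqref{eq:claim} by induction on the larger of the two ranks; rank $0$ is
trivial. Let $R(h)-R(h')=c\in\Rat$. With suitable signs,
\[
\sum_{g\in h\mathbin{\triangle}h'}\pm\,b^{-R(g)}-c\,b^{-R(\emptyset)}=0.
\]
Group the elements $g$ of $h\mathbin{\triangle}h'$ by the coset $R(g)+\Rat$, and
fix a non-empty group. By the induction hypothesis, $g_0=g\setminus I$ is the same
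for all $g$ in the group. So the group contributes
\[
b^{-R(g_0)}\bigl((\epsilon_1+\epsilon_2/b)+(\epsilon_3+\epsilon_4/b)\,\theta\bigr)
\]
to the sum. Here $\epsilon_1,\dots,\epsilon_4\in\{-1,0,1\}$, which are not all
zero, are the coefficients of $g_0$, $g_0\cup\{\emptyset\}$,
$g_0\cup\{\{\emptyset\}\}$ and $g_0\cup I$. This contribution is non-zero, because
$\theta$ is irrational.

By Lemma~\ref{lem:schanuel}(2), the coset of the group must therefore be $\Rat$,
and the contribution must equal $c$. The induction hypothesis, applied to an
element of the group and $\emptyset$, gives $g_0=\emptyset$. Since $c$ is
rational, $\epsilon_3=\epsilon_4=0$. Hence the group is contained in $I$.
\end{proof}

\section{Application}\label{sec:application}

Equation systems of the kind in Lemma~\ref{lem:independent} also describe the
giant component of a sparse random graph. A \emph{block model} consists of a
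finite set $V$ of types, positive probabilities $\mu_v$ that sum to $1$, and a
non-zero, symmetric, non-negative matrix $\kappa$. It is \emph{connected} if the
graph on $V$ with an edge $uv$ whenever $\kappa_{uv}>0$ is connected.

For $\lambda>0$, draw the types of $n$ vertices independently from $\mu$, and join
vertices of types $u$ and $v$ independently with probability
$\min(1,\lambda\kappa_{uv}/n)$. Bollob\'as, Janson and Riordan~\cite{BJR} proved
that, in a connected model, the fraction of vertices in the largest component
converges in probability to $\rho(\lambda)=\sum_v\mu_v\rho_v$. Here $(\rho_v)$ is
the greatest solution in $[0,1]^V$ of
\begin{equation}\label{eq:survival}
\rho_v=1-e^{-\lambda x_v},\qquad x_v=\sum_{u\in V}\kappa_{vu}\mu_u\rho_u.
\end{equation}
The \emph{percolation curve} $\rho(\lambda)$ is positive for all sufficiently
large $\lambda$.

Given two models on disjoint sets $V$ and $V'$, regard $\mu$ and $\kappa$ as
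defined on $V\cup V'$, with $\kappa=0$ between the two sets. The models are
\emph{fractionally isomorphic} if $V\cup V'$ has a partition such that, for every
class $Y$:
\begin{itemize}
\item $\mu(Y\cap V)=\mu(Y\cap V')$;
\item $\sum_{u\in Y}\kappa_{vu}\mu_u$ depends only on the class of $v$.
\end{itemize}
Hladk\'y, Hng and Limbach~\cite{HHL} showed, for all bounded-degree kernels, that
the distribution of the entire associated branching tree determines the kernel up
to fractional isomorphism. They also observed that fractionally isomorphic kernels
have the same percolation curve. For block models we obtain the converse of this
observation, from the size of the giant component at a single generic point.

\begin{theorem}\label{th:percolation}
Consider two connected block models with percolation curves $\rho$ and $\rho'$.
Let $B$ be the finite set of all their parameters $\mu_v$ and $\kappa_{uv}$. If
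$\rho(\lambda)=\rho'(\lambda)>0$ for one $\lambda\notin\ecl(B)$, then the models
are fractionally isomorphic. In particular, this is the case if $\rho=\rho'$.
\end{theorem}
\begin{proof}
Let $C=\ecl(B)$ and $z_v=1-\rho_v$ for $v\in V\cup V'$. By~\eqref{eq:survival} we
have $z_v=e^{-\lambda x_v}$ and $x_v=\sum_u\kappa_{vu}\mu_u(1-z_u)$, so
Lemma~\ref{lem:independent} applies. In each model some $\rho_v$ is positive. By
connectedness and~\eqref{eq:survival}, all of them are, so no $z_v$ equals $1$.
It follows that the distinct numbers among the $\rho_v=1-z_v$ are linearly
independent over $C$.

Partition $V\cup V'$ by the value of $\rho_v$. Comparing coefficients in
$\rho(\lambda)=\rho'(\lambda)$ gives the first condition for fractional
isomorphism. If $\rho_v=\rho_{v'}$, then $x_v=x_{v'}$, and comparing coefficients
in this equation gives the second. The last statement holds because $C$ is
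countable.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

\paragraph*{Summary}
Equation~\eqref{eq:code} does not single out an encoding of the hypersets for any
base $b>1$ (Theorem~\ref{th:many}). For base $2$, and for every other rational
base, none of its solutions is injective (Theorem~\ref{th:integer} and
Corollary~\ref{cor:dense}). This disproves the conjecture of~\cite{Pol}.
Transcendence of the base is not sufficient either, but exponential transcendence
is: it makes equality of values a bisimulation in every solution of every system
(Theorem~\ref{th:bisim}). Thus all but countably many bases give injective
encodings, together with the canonical injections $R^-$ and $R^+$.

\paragraph*{Outlook}
It remains open whether Theorem~\ref{th:schanuel} holds without Schanuel's
conjecture. By Proposition~\ref{prop:wf}, bases with well-founded collisions come
arbitrarily close to both $2$ and $e$, so a proof has to use arithmetic properties
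of these particular numbers. For algorithmic purposes, one would like to know how
close the codes of two hypersets with $n$-vertex systems can be for a random base.
Finally, Lemma~\ref{lem:independent} depends on the finiteness of the system, and
we do not know whether Theorem~\ref{th:percolation} has an analogue for kernels
with infinitely many types.

\end{document}
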